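\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnum}{Theorem}
\newtheorem*{unnumcor}{Corollary}
\newtheorem*{unnumconj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Obtainable Numbers of Bases of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which integers $b$ occur as the number of bases of a matroid of rank $r$ on $n$ elements. Welsh asked whether every $b$ with $1 \le b \le \binom{n}{r}$ occurs, and Mayhew and Royle conjectured that $(n,r,b) = (6,3,11)$ is the only exception. Using a digit-by-digit construction, we show that every such $b$ occurs when the rank or the corank is at least $250$. Hence Welsh's question has a positive answer for all $n \ge 499$, and there are only finitely many exceptions. We do not settle the finite range that remains. We also determine, for all large $b$, the least number of elements in a matroid having $b$ bases.
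\end{abstract}

\maketitle

\section{Introduction}

The number of bases is among the simplest invariants of a matroid. It counts the spanning trees of a connected graph, and the nonzero maximal minors of a matrix of full rank. For a matroid of rank $r$ on $n$ elements it lies between $1$ and $\binom{n}{r}$. In 1969, Welsh \cite{welsh} asked whether this is the only restriction.

\begin{defn}
A triple $(n,r,b)$ is \emph{obtainable} if some matroid of rank $r$ on $n$ elements has exactly $b$ bases.
\end{defn}

One further restriction is known; it is recorded in \cite{mayhewroyle}.

\begin{example}
No matroid of rank $3$ on $6$ elements has $11$ bases. That is, $(6,3,11)$ is not obtainable.
\end{example}

Mayhew and Royle \cite{mayhewroyle} catalogued the matroids on at most nine elements, found no other exception, and proposed the following.

\begin{unnumconj}
If $0 < r \le n$ and $1 \le b \le \binom{n}{r}$, then $(n,r,b)$ is obtainable unless it equals $(6,3,11)$.
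\end{unnumconj}

The closest earlier work is that of Fan and Wong \cite{fanwong}. They proved the conjecture when the corank $n-r$ is at most $3$, and when the rank is sufficiently large in terms of the corank; moreover, their matroids come from matrices. By duality the same holds with rank and corank exchanged. These results leave infinitely many pairs $(n,r)$ open, including all large pairs in which the rank and corank are comparable. To our knowledge it was not known that the number of exceptions is finite.

Our main result, proved in Section~\ref{sec:intervals}, needs no relation between the rank and the corank.

\begin{unnum}
If $0 \le r \le n$ and $\max\{r,n-r\} \ge 250$, then $(n,r,b)$ is obtainable for all $b \in \left[1,\binom{n}{r}\right]$.
\end{unnum}

Thus the conjecture holds for every $n \ge 499$. This falls short of the full conjecture by finitely many cases, which are described in Section~\ref{sec:comparison}.

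One can also fix $b$ and ask for the smallest matroid.

\begin{defn}
For $b \ge 1$, let $m(b)$ be the least number of elements in a matroid having $b$ bases.
\end{defn}

\begin{unnumcor}
For all $b > \binom{338}{169}$,
\begin{equation*}
m(b) = \min\left\{ n : \binom{n}{\lfloor n/2 \rfloor} \ge b \right\}.
\end{equation*}
\end{unnumcor}

The plan of the proof comes from Ragnarsson and Tenner \cite{rt}, who constructed a small poset with a prescribed number of order ideals. They read the target from its leading digit downward, make one modification for each block of digits, and count its effect exactly. Throughout, they keep the poset of a type that allows the next modification. We do the same with the number of non-bases, and the type that we keep is that of a nested matroid. Since $n$ and $r$ are prescribed, there are no spare elements, and we cannot continue to the last digit. Instead we stop when the remainder is small, and remove that many bases individually. The main work is to show that the remainder becomes small while enough removable bases are left.

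Section~\ref{sec:machinery} collects the two ways in which we remove bases. Section~\ref{sec:intervals} describes the construction and proves the main results. In Section~\ref{sec:specified} we show that, for the largest values of $b$, the matroids have no small circuits. Section~\ref{sec:efficiency} shows that logarithmically many digits suffice. Section~\ref{sec:comparison} compares the result with related problems and lists what is left open.

\section{Machinery}\label{sec:machinery}

We follow the terminology of \cite{oxley}. Matroids have ground set $[n] = \{1,\ldots,n\}$, and a \emph{non-basis} of a matroid of rank $r$ is an $r$-subset that is not a basis. When $n$ and $r$ are fixed, we write
\begin{equation*}
B = \binom{n}{r} \qquad \text{and} \qquad p = \frac{r}{n}, \qquad \text{so that} \qquad pB = \binom{n-1}{r-1}.
\end{equation*}

\begin{lem}\label{lem:operations}
If $(n,r,b)$ is obtainable, then so are $(n,n-r,b)$, $(n+1,r,b)$, and $(n+1,r+1,b)$.
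\end{lem}

\begin{proof}
Take the dual, add a loop, or add a coloop, respectively.
\end{proof}

The lemma directs attention to $r \le n/2$, and to those $b$ that are too large for a matroid with a loop.

\begin{defn}
For $1 \le r \le n/2$, the pair $(n,r)$ is \emph{full} if $(n,r,b)$ is obtainable whenever $\binom{n-1}{r} < b \le \binom{n}{r}$. Equivalently, every integer $d$ with $0 \le d < pB$ is the number of non-bases of a matroid of rank $r$ on $[n]$.
\end{defn}

Our first way of removing bases takes them out one at a time.

\begin{defn}
Two $r$-sets are \emph{adjacent} if they have $r-1$ elements in common. A basis is \emph{free} if every $r$-set adjacent to it is also a basis.
\end{defn}

The next lemma reverses the relaxation of circuit-hyperplanes. The operation is known (see \cite{truemper, mills}), and for uniform matroids it is the construction of sparse paving matroids in \cite{piffwelsh, knuth}. We include a proof.

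\begin{lem}\label{lem:remove}
Let $M$ be a matroid of rank $r$ on $[n]$, with $0<r<n$, and let $\mathcal{S}$ be a family of pairwise nonadjacent free bases. Then the bases of $M$ outside $\mathcal{S}$ are the bases of a matroid $M'$. Sets with fewer than $r$ elements have the same rank in $M'$ as in $M$.
\end{lem}

\begin{proof}
Let $\rho$ be the rank function of $M$. Set $\rho'(X) = r-1$ for $X \in \mathcal{S}$, and $\rho'(X) = \rho(X)$ otherwise. We have $\rho'(\emptyset) = 0$. To see that $\rho'$ is a rank function, it suffices to check, for distinct $e,f \notin X$, the inequalities
\begin{gather*}
0 \le \rho'(X \cup e) - \rho'(X) \le 1,\\
\rho'(X \cup e) + \rho'(X \cup f) \ge \rho'(X \cup e \cup f) + \rho'(X).
\end{gather*}
The difference in the first line is $1$ if $X \in \mathcal{S}$, is $0$ if $X \cup e \in \mathcal{S}$, and is otherwise the same as for $\rho$. The second line is inherited from $\rho$ unless one of the sets on its left side lies in $\mathcal{S}$. If $X \cup e \in \mathcal{S}$, then $X \cup f$ is a basis of $M$ outside $\mathcal{S}$, and both sides equal $2r-1$. Finally $\rho'([n]) = r$, and the $r$-sets of rank $r$ are the bases of $M$ outside $\mathcal{S}$.
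\end{proof}

Large nonadjacent families are supplied by the coloring of Graham and Sloane \cite{grahamsloane}.

\begin{cor}\label{cor:fine}
Suppose that a matroid of rank $r$ on $[n]$, with $0<r<n$, has $b$ bases, at least $F$ of which are free. Then $(n,r,b-t)$ is obtainable for every integer $t \in [0,\lceil F/n \rceil]$.
\end{cor}

\begin{proof}
Color each free basis by the sum of its elements modulo $n$. Adjacent sets receive different colors, and some color is used at least $\lceil F/n \rceil$ times. Apply Lemma~\ref{lem:remove} to $t$ bases of that color.
\end{proof}

Our second way of removing bases takes out many at once. From now on, the elements of an $r$-set $X \subseteq [n]$ are listed as $x_1 > x_2 > \cdots > x_r$.

\begin{defn}\label{defn:nested}
Let $1 \le J < r$ and $n > h_1 > \cdots > h_J \ge 0$. The \emph{nested matroid} $M(h_1,\ldots,h_J)$ has as its bases the $r$-sets $X \subseteq [n]$ with $x_i > h_i$ for all $i \le J$. For $0 \le k \le J$, let $a_k$ be the number of integer sequences $n \ge x_1 > \cdots > x_k$ with $x_i > h_i$ for all $i \le k$. In particular $a_0 = 1$.
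\end{defn}

This is the transversal matroid presented by the sets $\{h_i+1,\ldots,n\}$ for $i \le J$, together with $r-J$ copies of $[n]$. Such matroids go back to Crapo \cite{crapo}. Their bases are lattice paths on one side of a fixed path \cite{bonin}, and so they correspond to the order ideals of a Young diagram. Note that $a_k$ depends only on $n$ and $h_1,\ldots,h_k$.

\begin{lem}\label{lem:counting}
We have $a_0 \le a_1 \le \cdots \le a_J$, and the number of non-bases of $M(h_1,\ldots,h_J)$ is
\begin{equation*}
\sum_{k=0}^{J-1} a_k \binom{h_{k+1}}{r-k}.
\end{equation*}
Moreover, every $r$-set $X$ with $x_{i+1} > h_i$ for all $i \le J$ is a free basis.
\end{lem}

\begin{proof}
A sequence counted by $a_k$ has all of its entries greater than $h_{k+1}+1$, so it can be extended by $x_{k+1} = h_{k+1}+1$. Thus $a_k \le a_{k+1}$.

Classify the non-bases by the least $k$ with $x_{k+1} \le h_{k+1}$. The sequence $x_1,\ldots,x_k$ can be chosen in $a_k$ ways, and the other elements form an arbitrary $(r-k)$-subset of $[h_{k+1}]$. This gives the formula.

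For the last claim, the $i$th largest element of $X$, or of any set adjacent to $X$, is at least $x_{i+1}$.
\end{proof}

The following lemma ensures that Corollary~\ref{cor:fine} is still useful after many bases have been removed.

\begin{lem}\label{lem:free}
Suppose that $r \le n/2$, $J \le r/2$, and $h_1 \le n-2$. If $M(h_1,\ldots,h_J)$ has at most $pB$ non-bases, then it has at least $p(1-p)B/4$ free bases.
\end{lem}

\begin{proof}
At most $\binom{n-2}{r-2} \le p^2B$ bases contain both $n$ and $n-1$. If a basis contains $n$ but not $n-1$, then replacing $n$ by $n-1$ gives another basis, because $h_1 < n-1$. This replacement is injective. Therefore at least $(1-p-p^2)B/2$ bases avoid $n$.

Let $X$ be a basis avoiding $n$, and let $j > J$. For each $i \le J$, the $(i+1)$st largest element of $(X \setminus x_j) \cup n$ is $x_i > h_i$. By Lemma~\ref{lem:counting}, this set is a free basis. There are at least $r/2$ choices of $j$, and each free basis arises from at most $n-r$ pairs $(X,j)$. Hence the number of free bases is at least
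\begin{equation*}
\frac{(1-p-p^2)B}{2} \cdot \frac{r}{2(n-r)} = \frac{p(1-p-p^2)}{4(1-p)}\,B.
\end{equation*}
Since $p \le 1/2$, we have $1-p-p^2 \ge (1-p)^2$.
\end{proof}

\section{Obtainable intervals}\label{sec:intervals}

We prove that $(n,r)$ is full in three ranges of $r$, and then join the resulting intervals of $b$. The first range is already covered by \cite{fanwong}, and has a short direct proof.

\begin{prop}\label{prop:two}
The pair $(n,2)$ is full for all $n \ge 4$.
\end{prop}

\begin{proof}
The uniform matroid has no non-bases, so let $1 \le d \le n-2$. Write $d = \binom{a}{2} + e$ with $a \ge 2$ and $0 \le e \le a-1$. Because $(a-2)(a-3) \ge 0$, we have $a+e \le 2a-1 \le \binom{a}{2}+2$. Thus $a+2e \le d+2 \le n$, and also $a<n$. So there is a loopless matroid of rank $2$ on $[n]$ with one parallel class of size $a$, with $e$ further classes of size $2$, and with all other classes singletons. It has $d$ non-bases.
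\end{proof}

For higher ranks we expand $d$ greedily in the terms of Lemma~\ref{lem:counting}. The expansion resembles Macaulay's binomial representation \cite{macaulay}, except that each term has a weight determined by the digits already read.

\begin{defn}\label{defn:digits}
Let $2 \le r \le n/2$ and $0 \le d < pB$. Set $d_0 = d$. For $k = 0,1,\ldots,r-2$ in turn, let the \emph{digit} $h_{k+1}$ be the largest integer $h$ with $a_k\binom{h}{r-k} \le d_k$, and let the \emph{remainder} be
\begin{equation*}
d_{k+1} = d_k - a_k\binom{h_{k+1}}{r-k}.
\end{equation*}
Write $\delta_k = d_k/B$.
\end{defn}

The next lemma shows that the digits decrease, so that each weight $a_k$ is defined by the time it is needed.

\begin{lem}\label{lem:digits}
We have $h_1 \le n-2$ and $r-k-1 \le h_{k+1}$, and $h_{k+1} < h_k$ for $k \ge 1$. For $1 \le J < r$, the matroid $M(h_1,\ldots,h_J)$ has $d-d_J$ non-bases.
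\end{lem}

\begin{proof}
The bound on $h_1$ follows from $d < \binom{n-1}{r-1} \le \binom{n-1}{r}$, and the lower bound from $\binom{r-k-1}{r-k} = 0$. For $k \ge 1$, the maximality of $h_k$ and Pascal's identity give
\begin{equation}\label{eqn:remainder}
d_k < a_{k-1}\binom{h_k}{r-k} \le a_k\binom{h_k}{r-k}.
\end{equation}
Therefore $h_{k+1} < h_k$. The last statement is Lemma~\ref{lem:counting}.
\end{proof}

By Corollary~\ref{cor:fine}, we obtain a matroid with exactly $d$ non-bases as soon as $d_J \le \lceil F/n \rceil$, where $F$ is the number of free bases of $M(h_1,\ldots,h_J)$.

\begin{example}\label{ex:395}
Take $(n,r,b) = (12,4,395)$, so that $B = 495$ and $d = 100$. The first digit is $h_1 = 8$, with $d_1 = 30$ and $a_1 = 4$. The second is $h_2 = 4$, with $d_2 = 14$. The matroid $M(8,4)$ has $409$ bases, and $165$ of them satisfy $x_2 > 8$ and $x_3 > 4$. Since $\lceil 165/12 \rceil = 14$, the triple is obtainable.
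\end{example}

When the rank is small, one digit is enough.

\begin{prop}\label{prop:one}
The pair $(n,r)$ is full if $3 \le r \le 9$ and $n \ge 20r-10$.
\end{prop}

\begin{proof}
Let $0 \le d < pB$ and $h = h_1$. By Lemma~\ref{lem:counting}, every $r$-set having at least two elements greater than $h$ is a free basis of $M(h)$. The number of these sets is
\begin{equation*}
B - \binom{h}{r} - (n-h)\binom{h}{r-1} \ge (1-p)B - (n-h)\binom{h}{r-1}.
\end{equation*}
Also $d_1 < \binom{h}{r-1}$ by~\eqref{eqn:remainder}. It therefore suffices to show that
\begin{equation}\label{eqn:one}
(2n-h)\binom{h}{r-1} \le (1-p)B.
\end{equation}

Let $y > r-1$ be the real number with $\binom{y}{r} = pB$. Then $h < y < n$. Since $p = \binom{y}{r}/\binom{n}{r} \le (y/n)^r$, we have $y \ge \theta n$, where $\theta = p^{1/r}$. The function $(2n-x)\binom{x}{r-1}$ is increasing on $[r-1,n]$, because $x(2n-x)$ and the remaining linear factors are positive and increasing there. Hence, with $u = p/\theta = p^{1-1/r}$,
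\begin{equation*}
(2n-h)\binom{h}{r-1} \le \frac{(2n-y)\,r}{y-r+1}\,pB \le \frac{rp(2-\theta)}{\theta-p}\,B = \frac{r(2u-p)}{1-u}\,B.
\end{equation*}
So~\eqref{eqn:one} follows from
\begin{equation}\label{eqn:onecheck}
r(2u-p) \le (1-p)(1-u).
\end{equation}
For fixed $r$, the left side of~\eqref{eqn:onecheck} increases with $p \in (0,1)$ and the right side decreases. Thus it is enough to check $n = 20r-10$, which is done in Table~\ref{table:one}.
\end{proof}

\begin{table}[htbp]
\centering
$\begin{array}{c|ccccccc}
r & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
n & 50 & 70 & 90 & 110 & 130 & 150 & 170\\
\hline
r(2u-p) & 0.740 & 0.706 & 0.713 & 0.736 & 0.767 & 0.804 & 0.844\\
(1-p)(1-u) & 0.796 & 0.833 & 0.851 & 0.862 & 0.869 & 0.874 & 0.878
\end{array}$
\smallskip
\caption{The two sides of~\eqref{eqn:onecheck}, to three decimal places.}\label{table:one}
\end{table}

For larger ranks we need to know how quickly the remainders shrink. A large digit leaves a small fraction of the previous remainder, while a small digit can occur only if that remainder was already small. The next lemma combines these two facts. Set
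\begin{equation*}
\varphi(x) = x^{-x/(1-x)} \quad \text{for } 0<x<1, \qquad \varphi(0) = 1.
\end{equation*}
The function $\varphi$ is increasing, since $\ln\varphi(1/t) = (\ln t)/(t-1)$ decreases for $t>1$.

\begin{lem}\label{lem:decay}
For $0 \le k \le r-2$,
\begin{equation*}
\delta_{k+1} \le p\,\varphi(k/r)\,\delta_k^{\,1-1/(r-k)}.
\end{equation*}
\end{lem}

\begin{proof}
Let $H = h_{k+1}+1$, so that $r-k \le H \le n$ and $d_k < a_k\binom{H}{r-k}$. Then
\begin{equation*}
a_k\binom{h_{k+1}}{r-k} = \left(1-\frac{r-k}{H}\right)a_k\binom{H}{r-k} \ge \left(1-\frac{r-k}{H}\right)d_k,
\end{equation*}
and therefore
\begin{equation}\label{eqn:large}
\delta_{k+1} \le \frac{r-k}{H}\,\delta_k.
\end{equation}

Every entry of a sequence counted by $a_k$ exceeds $H$, so $a_k \le \binom{n-H}{k}$. Thus $d_k$ is less than $\binom{n-H}{k}\binom{H}{r-k}$, the number of $r$-sets having exactly $r-k$ elements in $[H]$. In a uniformly random sequence of $r$ distinct elements of $[n]$, any given $r-k$ entries all lie in $[H]$ with probability at most $(H/n)^{r-k}$. Hence
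\begin{equation*}
\delta_k \le \binom{r}{k}\left(\frac{H}{n}\right)^{r-k}.
\end{equation*}
The binomial theorem gives $\binom{r}{k}(k/r)^k(1-k/r)^{r-k} \le 1$, where $0^0 = 1$. Substituting and taking $(r-k)$th roots, we find
\begin{equation}\label{eqn:small}
\delta_k^{1/(r-k)} \le p\,\varphi(k/r)\,\frac{H}{r-k}.
\end{equation}
The lemma follows from~\eqref{eqn:large} and~\eqref{eqn:small}.
\end{proof}

\begin{prop}\label{prop:many}
The pair $(n,r)$ is full if $r \ge 10$ and $n \ge \max\{2r,\,r+170\}$.
\end{prop}

\begin{proof}
Let $0 \le d < pB$. We read $J = \lfloor r/2 \rfloor$ digits, and write $c = r-J = \lceil r/2 \rceil$. By Lemmas~\ref{lem:free} and~\ref{lem:digits} and Corollary~\ref{cor:fine}, it suffices to show that
\begin{equation}\label{eqn:goal}
\delta_J \le \frac{p(1-p)}{4n} = \frac{p^2(1-p)}{4r}.
\end{equation}

Taking $(r-k-1)$st roots in Lemma~\ref{lem:decay} gives
\begin{equation*}
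\delta_{k+1}^{1/(r-k-1)} \le \big(p\,\varphi(k/r)\big)^{1/(r-k-1)}\,\delta_k^{1/(r-k)}.
\end{equation*}
We iterate this for $k = 0,\ldots,J-1$, starting from $\delta_0 < p$. The result is $\delta_J \le p^{E}e^{\Psi}$, where
\begin{equation*}
E = c\sum_{j=c}^{r}\frac1j \qquad \text{and} \qquad \Psi = c\sum_{k=1}^{J-1}\frac{\ln\varphi(k/r)}{r-k-1}.
\end{equation*}

Because $1/x$ is convex, the trapezoid rule gives $\sum_{j=c}^{2c-1}1/j \ge \ln 2 + 1/(4c)$. Thus $E \ge c\ln 2 + 1/4$ if $r = 2c-1$, and $E \ge c\ln 2+3/4$ if $r = 2c$. In both cases
\begin{equation*}
E \ge 0.346\,r + 0.59.
\end{equation*}

For $k \le J-1$ we have $r-k-1 \ge c$, and so $c/(r-k-1) \le (c+1)/(r-k)$. Since $\ln\varphi(x)/(1-x)$ is increasing, it follows that
\begin{equation*}
\Psi \le (c+1)\sum_{k=1}^{J-1}\frac1r\cdot\frac{\ln\varphi(k/r)}{1-k/r} \le (c+1)\int_0^{1/2}\frac{x\ln(1/x)}{(1-x)^2}\,dx.
\end{equation*}
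Expanding $x/(1-x)^2$ as a power series shows that the integral equals
\begin{equation*}
\sum_{i \ge 2}\frac{i-1}{2^i}\left(\frac{\ln 2}{i}+\frac{1}{i^2}\right) = 2\ln 2 - \frac{(\ln 2)^2}{2} - \frac{\pi^2}{12} < 0.324.
\end{equation*}
As $c+1 \le (r+3)/2$, we obtain $\Psi \le 0.162\,r+0.486$.

Let $q = 1/p = n/r$. By these estimates, \eqref{eqn:goal} holds whenever
\begin{equation*}
\Delta(r,q) = (0.346\,r-1.41)\ln q + \ln(1-1/q) - 0.162\,r - 0.486 - \ln(4r)
\end{equation*}
is nonnegative. For $r \ge 10$, the function $\Delta$ increases with $q$. Its derivative in $r$ is $0.346\ln q - 0.162 - 1/r$. This is positive when $q \ge 14$ and $r \ge 10$, and also when $q \ge 2$ and $r \ge 14$.

Table~\ref{table:many} divides the values of $r$ into six ranges. In each range, with least member $r_0$, the hypothesis $q \ge \max\{2,\,1+170/r\}$ implies $q \ge q_0$. Therefore $\Delta(r,q) \ge \Delta(r,q_0) \ge \Delta(r_0,q_0) > 0$.
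\end{proof}

\begin{table}[htbp]
\centering
$\begin{array}{c|cccccc}
r & 10 & [11,13] & [14,24] & [25,56] & [57,113] & [114,\infty)\\
q_0 & 18 & 14 & 8 & 4 & 5/2 & 2\\
\hline
\Delta(r_0,q_0) & 0.07 & 0.19 & 0.22 & 0.60 & 1.11 & 0.59
\end{array}$
\smallskip
\caption{The values of $\Delta(r_0,q_0)$, rounded down.}\label{table:many}
\end{table}

Define
\begin{equation*}
\nu(r) = \begin{cases}
4, & \text{if } r = 2;\\
20r-10, & \text{if } 3 \le r \le 9;\\
r+170, & \text{if } r \ge 10.
\end{cases}
\end{equation*}
Propositions~\ref{prop:two}, \ref{prop:one}, and~\ref{prop:many} say that $(n,r)$ is full whenever $r \ge 2$ and $n \ge \max\{2r,\nu(r)\}$. Adding loops to these matroids does not reach the small values of $b$. We obtain those from matroids of lower rank.

\begin{thm}\label{thm:main}
If $0 \le r \le n$ and $\max\{r,n-r\} \ge 250$, then $(n,r,b)$ is obtainable for all $b \in \left[1,\binom{n}{r}\right]$.
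\end{thm}

\begin{proof}
We first observe that
\begin{equation}\label{eqn:overlap}
\binom{\nu(r)-1}{r} \le \binom{r+249}{r-1} \qquad \text{for all } r \ge 2.
\end{equation}
This is clear for $r=2$, and Table~\ref{table:overlap} verifies it for $3 \le r \le 10$. For $r \ge 10$, passing from $r$ to $r+1$ multiplies the left side by $(r+170)/(r+1)$, and the right side by the larger number $(r+250)/r$.

By duality we may assume that the corank $s = n-r$ satisfies $s \ge r$ and $s \ge 250$. Fix $s$ and induct on $r \le s$. The case $r = 0$ is trivial. For $r=1$, take $b$ parallel elements and $n-b$ loops.

Now let $r \ge 2$. If $b \le \binom{r+s-1}{r-1}$, then add a coloop to a matroid given by the inductive hypothesis. Otherwise, let $n' \le n$ be the least integer with $b \le \binom{n'}{r}$. Since $s \ge r$,
\begin{equation*}
b > \binom{r+s-1}{r-1} \ge \binom{2r-1}{r-1} = \binom{2r-1}{r},
\end{equation*}
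so $n' \ge 2r$. Since $s \ge 250$, inequality~\eqref{eqn:overlap} gives $b > \binom{\nu(r)-1}{r}$, so $n' \ge \nu(r)$. Thus $(n',r)$ is full. We have $b > \binom{n'-1}{r}$ by the choice of $n'$, so $(n',r,b)$ is obtainable. Adding $n-n'$ loops finishes the proof.
\end{proof}

\begin{table}[htbp]
\centering
$\begin{array}{c|c|c}
\rule[-2.5mm]{0mm}{7mm} r & \binom{\nu(r)-1}{r} \text{ is at most} & \binom{r+249}{r-1} \text{ is at least}\\
\hline
\rule{0mm}{4mm} 3 & 1.9 \cdot 10^{4} & 3.1 \cdot 10^{4}\\
4 & 8.7 \cdot 10^{5} & 2.6 \cdot 10^{6}\\
5 & 4.2 \cdot 10^{7} & 1.6 \cdot 10^{8}\\
6 & 2.1 \cdot 10^{9} & 8.6 \cdot 10^{9}\\
7 & 1.0 \cdot 10^{11} & 3.6 \cdot 10^{11}\\
8 & 5.0 \cdot 10^{12} & 1.3 \cdot 10^{13}\\
9 & 2.5 \cdot 10^{14} & 4.3 \cdot 10^{14}\\
10 & 7.3 \cdot 10^{15} & 1.2 \cdot 10^{16}
\end{array}$
\smallskip
\caption{The two sides of~\eqref{eqn:overlap}.}\label{table:overlap}
\end{table}

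\begin{cor}\label{cor:m}
For all $b > \binom{338}{169}$, the number $m(b)$ is the least $n$ with $\binom{n}{\lfloor n/2 \rfloor} \ge b$.
\end{cor}

\begin{proof}
Let $n$ be this least integer. A matroid on fewer than $n$ elements has fewer than $b$ bases, so $m(b) \ge n$. We have $n \ge 339$, so Proposition~\ref{prop:many} applies with $r = \lfloor n/2 \rfloor$. Since $\binom{n-1}{r} < b \le \binom{n}{r}$, the triple $(n,r,b)$ is obtainable.
\end{proof}

\section{Specified minimal circuit sizes}\label{sec:specified}

The proof of Theorem~\ref{thm:main} uses loops to reach small values of $b$. For the largest values, the construction avoids not only loops and parallel elements but all small circuits.

\begin{prop}\label{prop:girth}
Suppose that $r \ge 10$, that $n \ge \max\{2r,\,r+170\}$, and that $\binom{n-1}{r} < b \le \binom{n}{r}$. Then there is a matroid of rank $r$ on $n$ elements having $b$ bases, in which every circuit has more than $\lceil r/2 \rceil$ elements.
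\end{prop}

\begin{proof}
The presentation of $M(h_1,\ldots,h_J)$ contains $r-J$ copies of $[n]$, so every set of at most $r-J$ elements is independent. By Lemma~\ref{lem:remove}, this remains true after free bases are removed. The proof of Proposition~\ref{prop:many} uses $J = \lfloor r/2 \rfloor$.
\end{proof}

\section{Better efficiency}\label{sec:efficiency}

We read $\lfloor r/2 \rfloor$ digits in Proposition~\ref{prop:many} in order to have a single estimate for all ranks. When the rank is large, the construction can stop much earlier.

\begin{prop}
Under the hypotheses of Proposition~\ref{prop:girth}, at most $50\ln n$ digits are needed. Consequently the matroid can be chosen so that every circuit has more than $r - 50\ln n$ elements.
\end{prop}

\begin{proof}
If $r < 100\ln n$, then $\lfloor r/2 \rfloor \le 50\ln n$. Otherwise let $J = \lceil 5\ln n \rceil$, which is at most $r/10$. If $k < J$ and $\delta_k > n^{-2}$, then $r-k \ge 90\ln n$, and Lemma~\ref{lem:decay} gives
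\begin{equation*}
\frac{\delta_{k+1}}{\delta_k} \le \frac12\,\varphi(1/10)\,n^{2/(r-k)} \le \frac12\cdot 10^{1/9}\cdot e^{1/45} < \frac23.
\end{equation*}
The remainders never increase, and $(2/3)^J < n^{-2}$. Hence
\begin{equation*}
\delta_J \le n^{-2} \le \frac{r}{8n^2} \le \frac{p(1-p)}{4n}.
\end{equation*}
Lemma~\ref{lem:free} and Corollary~\ref{cor:fine} now complete the construction. The bound on circuits follows as in Proposition~\ref{prop:girth}.
\end{proof}

The bounds on the remainder and on the number of free bases both allow for the worst case. For a particular triple these quantities can be computed exactly, and the construction may succeed far below the threshold $\nu(r)$, as it does in Example~\ref{ex:395}.

\section{Comparison to other problems}\label{sec:comparison}

Ragnarsson and Tenner \cite{rt} showed that every $k \ge 2$ is the number of order ideals of a poset with at most $(4/3)\lfloor \log_2 k \rfloor + 2$ elements. Corollary~\ref{cor:m} solves the corresponding problem for bases exactly when $b$ is large. By Stirling's formula it gives
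\begin{equation*}
m(b) = \log_2 b + \tfrac12\log_2\log_2 b + O(1).
\end{equation*}

For graphic matroids, Sedl\'a\v{c}ek asked how many values are taken by the number of spanning trees of a simple graph on $v$ vertices. Chan, Kontorovich, and Pak \cite{ckp} obtained exponentially many values from planar graphs, and Alon, Buci\'c, and Gishboliner \cite{abg} improved the base. Jain \cite{jain} obtained $\exp(cv\log v)$ values from all simple graphs, for every $c<1/4$ and all large $v$. Our method does not apply to graphs, nor to the matrix version of Welsh's question studied in \cite{fanwong}, because removing free bases need not preserve representability.

Finally, we describe what remains of the conjecture of Mayhew and Royle. It holds for $n \le 9$ by \cite{mayhewroyle}, and for $\min\{r,n-r\} \le 3$ by \cite{fanwong}. By Lemma~\ref{lem:operations}, induction on $n$, and the three propositions of Section~\ref{sec:intervals}, the whole conjecture is equivalent to the fullness of the pairs $(n,r)$ with
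\begin{equation*}
4 \le r \le n/2 \qquad \text{and} \qquad 10 \le n < \nu(r).
\end{equation*}
All of these pairs have $n \le 338$. We have not checked them.

\begin{thebibliography}{99}

\bibitem{abg} N.~Alon, M.~Buci\'c, and L.~Gishboliner, The spanning tree spectrum: improved bounds and simple proofs, arXiv:2503.23648.

\bibitem{bonin} J.~Bonin, A.~de Mier, and M.~Noy, Lattice path matroids: enumerative aspects and Tutte polynomials, \emph{J. Combin. Theory Ser. A} \textbf{104} (2003), 63--94.

\bibitem{ckp} S.~H. Chan, A.~Kontorovich, and I.~Pak, Spanning trees and continued fractions, arXiv:2411.18782.

\bibitem{crapo} H.~H. Crapo, Single-element extensions of matroids, \emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 55--65.

\bibitem{fanwong} E.~S.~T. Fan and T.~W.~H. Wong, Building matrices with prescribed size and number of invertible submatrices, \emph{European J. Combin.} \textbf{83} (2020).

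\bibitem{grahamsloane} R.~L. Graham and N.~J.~A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} \textbf{26} (1980), 37--43.

\bibitem{jain} V.~Jain, The size of the spanning-tree spectrum of simple graphs, arXiv:2605.25088.

\bibitem{knuth} D.~E. Knuth, The asymptotic number of geometries, \emph{J. Combin. Theory Ser. A} \textbf{16} (1974), 398--400.

\bibitem{macaulay} F.~S. Macaulay, Some properties of enumeration in the theory of modular systems, \emph{Proc. London Math. Soc.} \textbf{26} (1927), 531--555.

\bibitem{mayhewroyle} D.~Mayhew and G.~F. Royle, Matroids with nine elements, \emph{J. Combin. Theory Ser. B} \textbf{98} (2008), 415--431.

\bibitem{mills} A.~D. Mills, On matroids with many common bases, \emph{Discrete Math.} \textbf{203} (1999), 195--205.

\bibitem{oxley} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

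\bibitem{piffwelsh} M.~J. Piff and D.~J.~A. Welsh, The number of combinatorial geometries, \emph{Bull. London Math. Soc.} \textbf{3} (1971), 55--56.

\bibitem{rt} K.~Ragnarsson and B.~E. Tenner, Obtainable sizes of topologies on finite sets, \emph{J. Combin. Theory Ser. A} \textbf{117} (2010), 138--151.

\bibitem{truemper} K.~Truemper, Alpha-balanced graphs and matrices and $GF(3)$-representability of matroids, \emph{J. Combin. Theory Ser. B} \textbf{32} (1982), 112--139.

\bibitem{welsh} D.~J.~A. Welsh, Combinatorial problems in matroid theory, in \emph{Combinatorial Mathematics and its Applications (Oxford, 1969)}, Academic Press, 1971, 291--306.

\end{thebibliography}

\end{document}
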